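\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\Map}{Map}
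\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[K-theory with coefficients without purity]{The Range of $\K$-theory with Coefficients beyond the $\K$-pure Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of ordered total $\K$-theory, together with the total $\K$-theory of the ideals, on the class of all separable $\cZ$-stable $C^*$-algebras of real rank zero and stable rank one. Every value is attained by an ASH algebra of dimension at most three, and three is optimal. We also show that the axioms of Eilers and Toms, with weak unperforation of $\K_*$ deleted, describe exactly the invariants of the real rank zero inductive limits of one-dimensional noncommutative CW complexes.
\end{abstract}

\maketitle

\section{Introduction}

A $\K$-theoretic invariant comes with a list of evident formal properties, and one wants to know when the list is complete. The model answer is the description by Effros, Handelman and Shen \cite{EHS} of the ordered $\K_0$-groups of AF algebras, which Elliott \cite{El} extended to graded groups with torsion. For non-simple algebras of real rank zero, $\K_*$ has to be supplemented by $\K$-theory with coefficients \cite{DL,DG}. Eilers and Toms \cite{ET} found the range of this finer invariant on the AD algebras of real rank zero. They list six properties of the ordered complex
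\begin{equation}\label{complex}
\K_0(A)\longrightarrow\K_0(A;\ZZ/n)\longrightarrow\K_1(A)
\end{equation}
which hold whenever $A$ has real rank zero and stable rank one. An abstract complex with these properties comes from an AD algebra exactly when it has a seventh: its $\K_0$-part is unperforated, and its $\K_*$-part is weakly unperforated in the sense of Elliott. They prove a similar result with coefficients in $\QQ/\ZZ$.

For non-simple algebras, weak unperforation is a strong condition. It makes $A$ \emph{$\K$-pure}, meaning that $\K_*(I)$ is a pure subgroup of $\K_*(A)$ for every ideal $I$. All algebras classified in \cite{DG} are $\K$-pure. But An, Eilers, Gong and Liu \cite{AEGL} have shown that $\K$-purity can fail for $\cZ$-stable real rank zero limits of one-dimensional noncommutative CW complexes. Without it, the total $\K$-theory of the ideals carries new information \cite{AL}, which is recorded in the latticed total $\K$-theory of \cite{ALL}. Beyond the $\K$-pure case we know only of examples, and of range results for particular kinds of extensions such as \cite{Ext}.

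We prove two range theorems which assume nothing about purity or about the ideal lattice.
\begin{enumerate}[(A)]
\item \emph{A countable graded ordered group $G_0\oplus G_1$ is the $\K_*$-group of a separable $\cZ$-stable $C^*$-algebra of real rank zero and stable rank one if and only if it has Riesz interpolation and $G_0$ is almost unperforated and weakly divisible. The groups with coefficients which can accompany it are exactly those obtained by reducing an integral presentation modulo $n$. The algebra can always be chosen ASH of dimension at most three} (Theorem \ref{mainZ}).
\item \emph{The complexes \eqref{complex} of real rank zero limits of one-dimensional noncommutative CW complexes are exactly those which satisfy the first six axioms of Eilers and Toms and have unperforated $\K_0$-part. The same holds with coefficients in $\QQ/\ZZ$} (Theorem \ref{mainone}).
\end{enumerate}
These invariants are not complete on the classes in question, since the total $\K$-theory of quotients also matters \cite{AEGL}. We therefore prove more: Theorem \ref{realize} realizes the entire diagram of $\K$-theory spectra of the ideals.

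We write the invariant as the fibre of a map between two $\K$-pure objects, and realize it as a limit of mapping tori. Several ingredients have a history. Mapping tori were used for range problems in the simple case by Elliott \cite{El2}. The $\K$-groups of ideals were treated as flabby cosheaves by Bentmann \cite{Be}, and the homological algebra in projective dimension two follows Bentmann and Meyer \cite{BM}. Splitting over finite lattices of ideals goes back to Eilers \cite{Ei}, and what we call thinness is a form of Elliott's large denominators. The main difficulty is to obtain real rank zero. We insert point evaluations as in \cite{Go} and select projections between spectral subspaces as in \cite{BDR}. In our setting the selection meets a $\K$-theoretic obstruction, which is removed in Proposition \ref{local}.

The last section shows that integrality does not follow from the six axioms, that dimension two does not suffice in (A), and that the realization by ASH algebras fails if weak divisibility is simply dropped. We do not determine the range when $G_0$ has impure order ideals and is not weakly divisible. Nor do we treat algebras of higher stable rank, such as those in \cite{LZ}.

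\section{Coefficient systems and building blocks}

All groups are abelian. A \emph{Riesz group} is a directed ordered group with interpolation, or equivalently with refinement. An ordered group is \emph{almost unperforated} if $kx\ge0$ and $(k+1)x\geq0$ together imply $x\ge0$. It is \emph{weakly divisible} if each positive element is $2a+3b$ with $a,b\ge0$. We write $|x|\le e$ for $-e\le x\le e$, and $I(e)$ for the order ideal generated by $e\ge 0$. In an almost unperforated group,
\begin{equation}\label{AU}
x\in I(e)\ \text{ and }\ kx\ge e\ \text{ for some }k\ge1\quad\Longrightarrow\quad x\ge0,
\end{equation}
because $kmx\geq 0$ and $(km+1)x\ge me+x\ge0$ for large $m$.

Fix a countable Riesz group $G_0$. Let $\cI$ be its distributive lattice of order ideals, and let $\cL\subseteq\cI$ consist of the nonzero ideals $I(e)$. A \emph{module} is a functor from the ordered set $\cL$ to groups. It is extended to $\cI$ by direct limits. For a group $Z$, the module $Z_I$ takes the value $Z$ on ideals containing $I$ and the value $0$ elsewhere. We call $I$ its \emph{label}. Direct sums of the modules $\ZZ_I$ are \emph{free}.

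\begin{defn}
An \emph{$\cI$-group} is a group $M$ with subgroups $M(I)$, $I\in\cI$, such that $M(0)=0$, $M(G_0)=M$, and $I\mapsto M(I)$ preserves arbitrary sums and finite intersections. It is \emph{pure} if each $M(I)$ is pure in $M$. It is \emph{thin} if for all $e\in G_0^+$ and $n\ge1$,
\[
M(I(e))=\textstyle\sum\{M(I(f)):f\ge0,\ nf\le e\}.
\]
\end{defn}

By iteration, it is enough to check thinness for $n=2$. The group $G_0$ is an $\cI$-group with $G_0(I)=I$. A module is an $\cI$-group precisely when its structure maps are injective and the sequences
\[
0\to M(I\cap I')\to M(I)\oplus M(I')\to M(I+I')\to0
\]
are exact. Hence extensions of $\cI$-groups, and kernels of module epimorphisms between them, are $\cI$-groups. So is $M\otimes\Gamma$, for any group $\Gamma$, when $M$ is a pure torsion free $\cI$-group.

As in \cite{ET}, an ordered group $G_*=G_0\oplus G_1$ is \emph{graded} if $(x,y),(x,y')\ge0$ implies $(x,y\pm y')\ge0$.

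\begin{lem}\label{graded}
If $G_*$ is a graded Riesz group, then $G_1$ is a thin $\cI$-group in such a way that $(x,y)\ge0$ if and only if $x\ge0$ and $y\in G_1(I(x))$.
\end{lem}

\begin{proof}
The subgroups $G_1(x)=\{y:(x,y)\ge0\}$ increase with $x\in G_0^+$. If $x=x_1+x_2$ and $y\in G_1(x)$, a refinement of
\[
(x,y)+(x,-y)=(x_1,0)+(x_2,0)+(x_1,0)+(x_2,0)
\]
shows that $y\in G_1(x_1)+G_1(x_2)$. If $y\in G_1(x_1)\cap G_1(x_2)$, interpolation between $0,(0,y)$ and $(x_1,0),(x_2,0)$ gives $0\le f\le x_1,x_2$ with $y\in G_1(f)$. So $G_1(I)=\bigcup_{x\in I^+}G_1(x)$ defines an $\cI$-group, and $G_1(I(x))=G_1(x)$.

For $y\in G_1(e)$, a refinement of $(e,y)+(e,-y)=(e,0)+(e,0)$ gives $y=y_1+y_2$ with $y_j\in G_1(a_j)\cap G_1(e-a_j)$ for some $0\le a_j\le e$. Then $y_j\in G_1(f_j)$ with $2f_j\le e$.
\end{proof}

\begin{defn}\label{system}
A \emph{coefficient system} $\underline G$ is a countable graded Riesz group $G_*$ together with modules $G_i(-;\ZZ/n)$, for $i\in\ZZ/2$ and $n\ge2$, and module maps $\rho,\beta,\kappa$ as in total $\K$-theory. It is \emph{integral} if there are exact sequences of modules
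\begin{equation}\label{pres}
0\to G_i\to C_i\xrightarrow{\ \partial\ }F_i\to G_{i+1}\to0,\qquad i\in\ZZ/2,
\end{equation}
with every $F_i(I)$ torsion free, such that up to isomorphism
\[
G_i(-;\ZZ/n)=\ker\big(C_i\otimes\ZZ/n\to F_i\otimes\ZZ/n\big).
\]
Here $\rho$ and $\kappa$ are induced by $G_i\to C_i$ and the maps of coefficients, and $\beta$ sends the class of $c$ to that of $\frac1n\partial c$.
\end{defn}

\begin{defn}\label{gammacomplex}
Let $\Gamma$ be $\ZZ/n$ or $\QQ/\ZZ$. A \emph{$\Gamma$-complex} is a countable graded Riesz group $G_*$ together with an exact sequence
\[
0\to G_0\otimes\Gamma\xrightarrow{\ \rho\ }G_\Gamma\xrightarrow{\ \beta\ }\Tor(G_1,\Gamma)\to0
\]
and an increasing family of subgroups $G_\Gamma(I)$, $I\in\cL$, such that $G_\Gamma(I)\cap\ker\beta=\rho(I\otimes\Gamma)$ and $\beta(G_\Gamma(I))=\Tor(G_1(I),\Gamma)$. If $\Gamma=\ZZ/n$ we require $nG_\Gamma=0$.
\end{defn}

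Order $G_0\oplus G_\Gamma$ by letting $(x,y)\ge0$ when $x\ge0$ and $y\in G_\Gamma(I(x))$. For $\Gamma=\ZZ/n$ the definition then amounts to conditions (i)--(vi) of \cite[Definition 2.1]{ET}.

Let $W_n$ be the Moore space obtained by attaching a disc to a circle with degree $n$. A \emph{Moore wedge} is a finite wedge $X$ of such spaces, possibly a point. It has $H^1(X)=\K^1(X)=0$ and $\K^0(X)=\ZZ\oplus H^2(X)$, and $H^2(X)$ can be any finite group.

\begin{defn}
Let $E=\bigoplus_sC(X_s)\otimes\cK$ and $E'=\bigoplus_cC(Y_c)\otimes\cK$ be finite sums over Moore wedges, and let $\alpha_0,\alpha_1:E\to E'$ be $*$-homomorphisms. The associated \emph{building block} is
\[
B=\{(a,g)\in E\oplus C([0,1],E'):g(0)=\alpha_0(a),\ g(1)=\alpha_1(a)\},
\]
with quotient map $\pi:B\to E$. Its \emph{components} are the \emph{ends} $X_s$, with base points $*_s$, and the \emph{cylinders} $[0,1]\times Y_c$.
\end{defn}

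A \emph{cell complex of dimension at most $d$} is a $C^*$-algebra obtained from $0$ by finitely many pullbacks $A\mapsto A\oplus_{C(S^{j-1},M_m)}C(D^j,M_m)$, with $j\le d$, along unital maps. For $d=1$ these are the unital one-dimensional noncommutative CW complexes. If $p$ is a projection in a building block $B$ whose components have dimension at most $d$, then $pBp$ is such a complex. To see this, attach first the cells of the ends and then those of the cylinders.

\section{$\K$-theory with coefficients}

We regard $\K$-theory as a functor to the stable $\infty$-category of $\KU$-module spectra; see \cite{BLP}. It is homotopy invariant and stable, it takes extensions to fibre sequences, and it preserves inductive limits. For $A$ in the bootstrap class, $\KK(A,A')=[\K(A),\K(A')]$.

A \emph{diagram} is a functor from an ordered set to $\KU$-modules. It is \emph{even} if its $\pi_1$ vanishes. We use the notation $Z_I$ also for a $\KU$-module $Z$, so that $\Map(Z_I,\XX)=\Map(Z,\XX(I))$. Consequently every module of projective dimension at most one is $\pi_0$ of an even diagram $\YY$, and for such $\YY$ there is a natural exact sequence
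\begin{equation}\label{uct}
0\to\Ext^1(\pi_0\YY,\pi_1\XX)\to[\YY,\XX]\to\Hom(\pi_0\YY,\pi_0\XX)\to0.
\end{equation}

Let $A$ be separable, of real rank zero and stable rank one. Its ideals $A(I)$ correspond to the order ideals $I$ of $\K_0(A)$. The maps $\K_*(A(I))\to\K_*(A)$ are injective \cite{LR}, and $\K_*(A)$ is a graded Riesz group \cite{EE}. Thus $I\mapsto\K_*(A(I);\ZZ/n)$ defines a coefficient system $\underline\K_{\cL}(A)$. This is the information contained in the latticed total $\K$-theory. Passing to the limit over $I$ recovers the total $\K$-theory of $A$ with the order of \cite{DG}. The images of the groups $\K_0(A(I);\Gamma)$ in $\K_0(A;\Gamma)$ define a $\Gamma$-complex $\overline\K_\Gamma(A)$; cf.\ \cite[Section 3]{ET}.

\begin{prop}\label{necessary}
The system $\underline\K_{\cL}(A)$ is integral. If $A$ is $\cZ$-stable, then $\K_0(A)$ is almost unperforated and weakly divisible.
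\end{prop}

\begin{proof}
Let $\XX$ be any diagram on $\cL$. Map a free module $F$ onto $\pi_1\XX$, and realize this map by $\Sigma^{-1}\FF\to\XX$ with $\FF$ even. The cofibre is even, and its $\pi_0$ is a module $C$ fitting into \eqref{pres} with $i=0$. Since $\pi_1(\FF;\ZZ/n)=0$, we obtain
\[
\pi_0(\XX;\ZZ/n)=\ker(C\otimes\ZZ/n\to F\otimes\ZZ/n).
\]
This is compatible with $\rho$ and $\kappa$. It is compatible with $\beta$ up to a sign, which can be absorbed in $F\to\pi_1\XX$. Apply this to $\XX(I)=\K(A(I))$ and to its suspension.

Almost unperforation is proved in \cite{Ro}. A $\cZ$-stable algebra has no elementary subquotients, and for separable algebras of real rank zero this implies weak divisibility \cite{PR}.
\end{proof}

We next collect the facts we need about building blocks. Since $\K_1(E')=0$, the group $\K_0(B)$ is the kernel of $\alpha_{0*}-\alpha_{1*}:\K_0(E)\to\K_0(E')$.

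\begin{lem}\label{projections}
Suppose that, on each end, $y\in\K_0(B)$ is either zero or of positive rank. Then $y$ is the class of a projection in $B$. Projections in $B$ with the same class are equivalent.
\end{lem}

\begin{proof}
Over a two-dimensional complex, vector bundles are classified by rank and first Chern class. So $y$ is the class of a projection $p\in E$, and $\alpha_0(p)$ and $\alpha_1(p)$ are equivalent, hence homotopic in $E'$. Two projections with the same class are equivalent over the ends. The equivalence extends over the cylinders, because the automorphism group of a bundle over $Y_c$ is connected: the obstructions lie in $H^1(Y_c;\ZZ)=0$ and $H^2(Y_c;\pi_2U(r))=0$.
\end{proof}

In the next two lemmas, $Y$ is a finite complex and $\nu:E\to\cK$ is a $*$-homomorphism which is nonzero on each summand. We view $\nu$ as a map into $C(Y)\otimes\cK$, and write $r\nu$ for the direct sum of $r$ copies.

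\begin{lem}[cf.\ \cite{Se,DN}]\label{segal}
Every class in $\KK(E,C(Y))$ has the form $[\psi]-r[\nu]$ for a $*$-homomorphism $\psi:E\to C(Y)\otimes\cK$. If $[\psi_0]=[\psi_1]$, then $\psi_0\oplus r\nu$ and $\psi_1\oplus r\nu$ are homotopic for large $r$.
\end{lem}

\begin{proof}
It suffices to treat $C(X)$, for one Moore wedge $X$, with $\nu=\ev_*$. By \cite{Se,DN},
\[
\varinjlim_m\,[C_0(X\setminus *),M_m(C(Y))]=[Y_+,\mathrm{ku}\wedge X],
\]
and the natural map to $\KK$ is induced by $\mathrm{ku}\to\KU$. That map is bijective, since $\mathrm{ku}\wedge W_n\to\KU\wedge W_n$ is an isomorphism on $\pi_j$ for all $j\ge0$.

For existence, realize the restriction of the class to $C_0(X\setminus*)$, unitize, and correct the class of the unit by adding $\ev_*$ tensored with a bundle. For uniqueness, add $\ev_*$ tensored with a bundle $Q$, chosen so that both maps become unital maps into $M_m(C(Y))$ with homotopic restrictions to $C_0(X\setminus*)$. Unitize the homotopy, and add $\ev_*$ tensored with a complement of $Q$.
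\end{proof}

A loop of $*$-homomorphisms $B\to C(Y)\otimes\cK$ has a class in $\KK(B,SC(Y))$, namely its class in $\KK(B,C(S^1\times Y))$ minus that of the constant loop.

\begin{lem}\label{paths}
\begin{enumerate}[(i)]
\item If $\psi_0,\psi_1:E\to C(Y)\otimes\cK$ satisfy $[\psi_0\pi]=[\psi_1\pi]$, then $(\psi_0\oplus r\nu)\pi$ and $(\psi_1\oplus r\nu)\pi$ are homotopic for large $r$.
\item Every element of $\KK(B,SC(Y))$ is the class of a loop based at $r\nu\pi$, for large $r$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By the six-term sequence, $[\psi_0]-[\psi_1]=g\circ([\alpha_0]-[\alpha_1])$ for some $g\in\KK(E',C(Y))$. By Lemma \ref{segal}, $g=[g^+]-[g^-]$ for $*$-homomorphisms $g^\pm$, and for large $r$ there is a $*$-homomorphism $\psi$ with
\[
\psi_0\oplus r\nu\simeq g^+\alpha_0\oplus g^-\alpha_1\oplus\psi,\qquad
\psi_1\oplus r\nu\simeq g^+\alpha_1\oplus g^-\alpha_0\oplus\psi.
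\]
After composition with $\pi$, the right hand sides are joined by the path $g^+\ev_t\oplus g^-\ev_{1-t}\oplus\psi\pi$.

(ii) The restriction of the given element to the ideal $SE'$ is the suspension of a class $g$ with $g\circ([\alpha_0]-[\alpha_1])=0$. The construction in (i), with $\psi_0=\psi_1=0$, gives a loop with the same restriction. The difference comes from $\KK(E,SC(Y))$. Realize it by applying Lemma \ref{segal} to $S^1\times Y$, and use the same lemma to move the base point of the resulting loop to a multiple of $\nu$. Now add the two loops.
\end{proof}

\section{Decomposition lemmas}

In this section $G_0$ is a countable almost unperforated Riesz group. Finite sublattices $L\subseteq\cI$ are assumed to contain $0$ and $G_0$. For a join-irreducible $p\in L$, let $p_-$ be the largest member of $L$ strictly contained in $p$. Suppose $p$ is maximal among the join-irreducibles contained in $I\in L$, and let $I'$ be the sum of the others. Then
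\begin{equation}\label{peel}
I=p+I',\qquad p\cap I'=p_-.
\end{equation}

\begin{lem}\label{inject}
Let $W$ be an $\cI$-group with every $W(I)$ divisible, and let $L$ be a finite sublattice. Let $M\subseteq M'$ be groups with increasing families of subgroups $M'(I)$ and $M(I)=M\cap M'(I)$. Then every homomorphism $M\to W$ which respects the subgroups indexed by $L$ extends to such a homomorphism $M'\to W$. The same holds for $\ZZ/n$-modules if every $W(I)$ is injective over $\ZZ/n$.
\end{lem}

\begin{proof}
Write $W(p)=W(p_-)\oplus W_p$. By \eqref{peel} and induction, $W(I)=\bigoplus_{p\subseteq I}W_p$ for $I\in L$. Let $p'$ be the largest member of $L$ not containing $p$. The component $M\to W_p$ factors through $M/M(p')$, and so extends to $M'/M'(p')$. The sum of these extensions is the required map.
\end{proof}

\begin{lem}\label{split}
Let $M$ be a pure $\cI$-group. Every morphism to $M$ from a finite sum of modules $Z_I$, with each $Z$ finitely generated, factors through another such sum which embeds in $M$. In particular, a countable pure torsion free $\cI$-group is the limit of a sequence of finitely generated free modules, and has projective dimension at most one.
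\end{lem}

\begin{proof}
Let $L$ contain the labels, and list its join-irreducibles as $p_1,\dots,p_m$ so that $p_i\subseteq p_j$ implies $i\le j$. Consider the images $x\in M(I)$ of the finitely many generators. When $p_m\subseteq I$, write $x=x'+x''$ with $x'\in M(p_m)$ and $x''\in M(I')$, as in \eqref{peel}. A pure subgroup with finitely generated quotient is a direct summand. So there is a finitely generated $Z_m\subseteq M(p_m)$, meeting $M((p_m)_-)$ trivially, such that all the $x'$ lie in $Z_m+M((p_m)_-)$. Then $x\in Z_m+M(I')$.

Continue with the components in $M(I')$, the untouched generators, and $p_{m-1}$, and so on. We obtain subgroups $Z_j$ such that each $x\in M(I)$ lies in $\sum_{p_j\subseteq I}Z_j$. They are independent, because $p_j\cap(p_1+\dots+p_{j-1})=(p_j)_-$. Label each nonzero $Z_j$ by some $I_j\in\cL$ with $I_j\subseteq p_j$ and $Z_j\subseteq M(I_j)$.
\end{proof}

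\begin{lem}\label{cover}
Every countable $\cI$-group $M$ has a resolution $0\to R\to F\to M\to0$ by countable pure torsion free $\cI$-groups. If $M$ is thin, they can be chosen thin.
\end{lem}

\begin{proof}
List the pairs $(a_k,b_k)$ in $G_0^+$, each infinitely often. Given $e\geq 0$ and $0\ne g\in M(I(e))$, build a tree with root $(e,g)$ as follows. A node $(e',g')$ at depth $k$ has finitely many children $(e_i,g_i)$, with $0\le e_i\le e'$, $0\neq g_i\in M(I(e_i))$ and $\sum g_i=g'$. If $e'\in I(a_k+b_k)$, we arrange by Riesz decomposition that each $e_i$ lies in $I(a_k)$ or in $I(b_k)$. If $M$ is thin, we also arrange that $2e_i\le e'$.

Let $\Omega$ be the compact space of branches. Let $\Omega_I$ be the open set of branches passing through a node with $e'\in I$. The map $I\mapsto\Omega_I$ takes sums to unions and preserves finite intersections. So $C(\Omega,\ZZ)$, with the subgroups of functions supported in the sets $\Omega_I$, is a pure torsion free $\cI$-group. Sending the indicator function of the branches through $(e',g')$ to $g'$ defines a morphism to $M$.

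In the thin case $C(\Omega,\ZZ)$ is thin. Indeed, if a node has $e'\le mx$, then its descendants $j$ steps later have $2^je''\le mx$, and so $ne''\le x$ for large $j$ by almost unperforation. Let $F$ be the direct sum over all $(e,g)$, and let $R$ be the kernel. It inherits purity and thinness from $F$.
\end{proof}

\begin{lem}\label{riesz}
Let $H$ be an almost unperforated ordered group whose order ideals are the subgroups $H(I)$ of an $\cI$-group structure. Let $H_0$ be a subgroup with refinement. Suppose that for all $e\in H^+$, all $n$, and all $x$ in the order ideal generated by $e$, there is $p\in H^+$ with $p-x\in H_0$ and $np\le e$. Then $H$ has refinement.
\end{lem}

\begin{proof}
Let $a_1+a_2=b_1+b_2$ in $H^+$, where $a_i$ and $b_j$ generate $H(A_i)$ and $H(B_j)$. Write $a_i=c_{i1}+c_{i2}$ with $c_{ij}\in H(A_i\cap B_j)$. The defect $c_{11}+c_{21}-b_1$ lies in $H(B_1\cap B_2)=\sum_iH(A_i\cap B_1\cap B_2)$. After correcting the $c_{ij}$, we may therefore assume that also $b_j=c_{1j}+c_{2j}$.

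For some $m$, each $c_{ij}$ lies in the ideal generated by a positive $e_{ij}\le ma_i,mb_j$. Choose $p_{ij}\ge0$ with $p_{ij}-c_{ij}\in H_0$ and $(2m+1)p_{ij}\le e_{ij}$. The elements $a_i-\sum_jp_{ij}$ and $b_j-\sum_ip_{ij}$ lie in $H_0$, and are positive by almost unperforation. Refine them in $H_0$ and add back the $p_{ij}$.
\end{proof}

We say that $G_0$ is of \emph{type $1$} if it is unperforated, of \emph{type $2$} if its order ideals are pure subgroups, and of \emph{type $3$} if it is weakly divisible. Type $1$ implies type $2$. For the rest of the section we fix a type which $G_0$ has.

In type $3$, choose a resolution $0\to R'\to F'\to G_0\to0$ by Lemma \ref{cover}. In types $1$ and $2$, put $F'=0$. In all cases set
\[
J_0=\big(G_0\oplus(F'\otimes\QQ)\big)/F',\qquad T=\tor J_0,\qquad H_0=J_0/T\subseteq G_0\otimes\QQ,
\]
where the first formula denotes the pushout. We order $G_0\otimes\QQ$, and hence $H_0$, by the cone $\{x/k:x\in G_0^+,\ k\geq 1\}$.

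\begin{lem}\label{hull}
Both $T$ and $F'\otimes\QQ/\ZZ$ are thin pure $\cI$-groups. The group $H_0$ is a dimension group with order ideals $H_0(I)=H_0\cap(I\otimes\QQ)$. If $f$ is an order unit of $H_0(I)$ and $x\in I\otimes\QQ$, then there is $y\in I$ with $|x-y|\le f$ in $G_0\otimes\QQ$.
\end{lem}

\begin{proof}
In type $3$, we have $T=R'\otimes\QQ/\ZZ$, and $H_0=G_0\otimes\QQ$ is an unperforated limit of copies of $G_0$. Iterating weak divisibility writes any $x\ge0$ as $\sum k_ix_i$ with $x_i\geq 0$ and $k_i\ge n^2$. Then $z=\sum\lfloor k_i/n\rfloor x_i$ satisfies $nz\le x\le(n+1)z$. This gives the approximation, and it shows that every $\cI$-group is thin.

In type $2$, we have $J_0=G_0$. Suppose $a\in I$, $b\in I'$ and $k(a+b)=0$. By purity $ka=kc$ for some $c\in I\cap I'$, so
\begin{equation}\label{torsplit}
a+b=(a-c)+(b+c),\qquad k(a-c)=k(b+c)=0.
\end{equation}
It follows that $T$ and $H_0$ are pure $\cI$-groups. By purity and \eqref{AU}, positive elements of $H_0$ lift to positive elements of $G_0$, and $e+T(I(e))\subseteq G_0^+$ for $e\geq 0$. Hence an equation $a_1+a_2=b_1+b_2$ lifts from $H_0^+$ to $G_0^+$, and $H_0$ is a dimension group. The approximation is obtained by rounding coordinates in a simplicial group \cite{EHS}.

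Finally, let $t\in T(I(e))$. A refinement of $e+e=(e+t)+(e-t)$ gives $e=a+a'=b+b'$ in $G_0^+$ with $t=b-a$, so that $I(a)=I(b)$. A refinement of $a+a'=b+b'$ now shows that
\[
t\in\big(I(a)\cap I(a')\big)+\big(I(b)\cap I(b')\big).
\]
This ideal is generated by elements $f\geq 0$ with $2f\le e$. So $T$ is thin.
\end{proof}

We use the notation $I(e)\in\cI$ also for $e\in H_0^+$. If $M$ is thin, $e\in H_0^+$ and $n\geq 1$, then
\begin{equation}\label{single}
\text{each }x\in M(I(e))\text{ lies in }M(I(f))\text{ for a single }f\in H_0^+\text{ with }nf\le e.
\end{equation}
Indeed, thinness provides finitely many such $f$, and we take their coordinatewise maximum in a simplicial group.

\begin{lem}\label{order}
Let $R\subseteq F$ be a thin resolution as in Lemma \ref{cover}. Every coset of the image of $\Ext^1(F,G_0)$ in $\Ext^1(R,G_0)$ contains an extension whose pushout $0\to H_0\to H\to R\to0$ can be ordered as a dimension group with the following properties. Here $\bar y\in H$ denotes the image of $y\in G_0$.
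\begin{enumerate}[(a)]
\item The map $I\mapsto H(I)$ is a bijection from $\cI$ onto the order ideals of $H$.
\item An element $y\in I$ is an order unit of $I$ if and only if $\bar y$ is an order unit of $H(I)$.
\item If $d$ is an order unit of $H(I)$ and $x\in H(I)$, then $|x-\bar y|\le d$ for some $y\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $R\to F$ as a limit of maps $\partial_k:R_k\to F_k$ between finitely generated free modules. An extension $C$ of $R$ by $G_0$ is described by the sequence of maps $\sigma_k-\sigma_{k+1}:R_k\to G_0$, where $\sigma_k:R_k\to C$ lifts the canonical map to $R$. Sequences of maps which factor through the $\partial_k$ describe classes coming from $\Ext^1(F,G_0)$.

We first find a sequence $c_k:R_k\to G_0$ in the given coset such that, for $e\in H_0^+$ and $r\in R_j(I(e))$,
\begin{equation}\label{summable}
|c_k(r)|\le2^{-k}e\quad\text{in }G_0\otimes\QQ\text{, for all large }k.
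\end{equation}
By Lemma \ref{inject} there is a retraction $F\otimes\QQ\to R\otimes\QQ$ which respects the labels of $F_k$. Clear denominators and pass inductively to a subsequence. We may then assume that $R_k\to R_{k+1}$ factors as
\[
R_k\xrightarrow{\ i_k\ }P_k\longrightarrow R_{k+1},
\]
where $P_k$ is finitely generated and free, and $n_ki_k$ factors through $\partial_k$ for some $n_k\ge1$.

Before choosing $R_{k+1}$, use \eqref{single} to shrink the label of each basis element $p$ of $P_k$ to an ideal $I(f_p)$. Here $f_p$ can be taken below an arbitrarily small multiple of an order unit for the old label. So, for the first $k$ available pairs $(r,e)$ in a fixed enumeration, we can arrange that
\[
n_k\sum_p|r_p|f_p\le2^{-k}e,\qquad\text{where } i_k(r)=\sum_p r_p\,p .
\]

Choose lifts $\tau_k:P_k\to C$, and put $\sigma_k=\tau_ki_k$ and $a_k=\tau_k-\sigma_{k+1}:P_k\to G_0$. Then $C$ is described by the maps $a_ki_k$. By Lemma \ref{hull} there is $b_k:P_k\to G_0$ with $|a_k(p)-n_kb_k(p)|\le n_kf_p$. The maps $c_k=(a_k-n_kb_k)i_k$ describe a class in the same coset as $C$, and they satisfy \eqref{summable}.

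Now $H=\varinjlim(H_0\oplus R_k)$, with connecting maps $(y,r)\mapsto(y+c_k(r),r)$. It is a pure torsion free $\cI$-group. For $x\in H(I(e))$, let $w_k(x)\in H_0(I(e))$ be its first coordinate at a late stage $k$. By \eqref{summable},
\begin{equation}\label{cauchy}
|w_j(x)-w_k(x)|\le2^{1-k}e\qquad\text{for }k\text{ large and }j\ge k.
\end{equation}
Declare $x\ge0$ if there are $e\in H_0^+$ and $m\ge1$ such that $x\in H(I(e))$ and $mw_k(x)\ge e$ for all large $k$. This defines an unperforated order which extends that of $H_0$. By \eqref{cauchy}, such an $x$ is an order unit of $H(I(e))$. Moreover $I(e)=I(w_k(x))$ for large $k$, so the subgroups $H(I)$ are order convex. This proves (a), and (b) follows from \eqref{AU}.

For (c), choose $e$ and $m$ witnessing $d\geq 0$. In types $1$ and $2$, let $y\in I$ be a lift of $w_k(x)$. In type $3$, choose $y\in I$ within $e/4m$ of $w_k(x)$. By \eqref{cauchy}, $|x-\bar y|\le d$ if $k$ is large.

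It remains to verify the hypothesis of Lemma \ref{riesz}, and we may take $e\in H_0^+$ there. Since $R$ is thin, any $x\in H(I(e))$ is congruent modulo $H_0$ to some $x'\in H(I(f))$, where $f\in H_0^+$ and $2nf\le e$. By (c) we may assume $|x'|\le f$. Take $p=x'+f$.
\end{proof}

\section{Realizing diagrams}

Throughout this section $G_*$ is a countable graded Riesz group, $G_0$ is almost unperforated and of type $d\in\{1,2,3\}$, and $\XX$ is a diagram on $\cL$ with $\pi_*\XX=G_*$. Diagrams on $\cL$ are extended to $\cI$ by filtered colimits.

\subsection{A resolution}

\begin{lem}\label{resolution}
There is a fibre sequence $\XX\to\EE\to\EE'$, with $\EE$ and $\EE'$ even, such that $J=\pi_0\EE$ and $J'=\pi_0\EE'$ have the following properties. Both $T=\tor J$ and $J'$ are countable thin pure $\cI$-groups, and $H=J/T$ is a countable dimension group satisfying (a)--(c) of Lemma \ref{order}. If $d\le2$ then $J'$ is torsion free, and if $d=1$ then $T=0$.
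\end{lem}

\begin{proof}
Choose a thin resolution $0\to R\to F\to G_1\to0$ by Lemmas \ref{graded} and \ref{cover}, and realize $F\to G_1$ by a map $\Sigma^{-1}\FF\to\XX$. Its cofibre $\YY$ is even, and $C=\pi_0\YY$ is an extension of $R$ by $G_0$. Up to sign, this is the class in \eqref{uct} of the restriction of our map to a realization of $R$. By naturality of \eqref{uct}, we can change it by any element of the image of $\Ext^1(F,G_0)$. So we may assume that $C$ is as in Lemma \ref{order}.

Realize $F'\to G_0$ by $\FF'\to\XX$, and let $\EE$ be the pushout of $\YY\leftarrow\FF'\to\FF'\otimes\QQ$. Then $\EE$ is even, and $J=(C\oplus(F'\otimes\QQ))/F'$ is an extension of $R$ by $J_0$. The cofibre $\EE'$ of $\XX\to\EE$ is even, with $J'=F\oplus(F'\otimes\QQ/\ZZ)$. Now apply Lemmas \ref{hull} and \ref{order}.
\end{proof}

By \cite{EHS}, $H=\varinjlim\ZZ^{S_k}$ for a Bratteli diagram with levels $S_k$ and vertex set $V$. We may assume that the image $u_s\in H$ of each vertex $s$ is nonzero. It generates an ideal $H(I_s)$. Let $m(t,s)$ be the number of paths from $s$ to $t$. Write $t\le s$ if $m(t,s)>0$, and put $\dn s=\{t:t\le s\}$. Finitely many equations and inequalities in $H$ hold coordinatewise at all late levels.

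For a hereditary (that is, downward closed) set $U\subseteq V$, put $I_U=\sum_{s\in U}I_s$. \emph{From now on, diagrams and modules are indexed by the hereditary sets}, through $U\mapsto I_U$.

\begin{lem}\label{along}
Each of $J$ and $J'$ is the limit of a sequence of modules $\bigoplus_{s\in S_k}(Z_s)_{\dn s}$, with $Z_s$ finitely generated and $k\to\infty$. For $J$, the group $Z_s$ is the sum of a finite group and a copy of $\ZZ$ whose generator maps to a lift of $u_s$. If the limit is torsion free, so are the $Z_s$.
\end{lem}

\begin{proof}
Let $M$ be $J'$ or $T$. Suppose given such a sum at level $k$ with a map to $M$, and finitely many further elements of groups $M(I_s)$. By Lemma \ref{split}, these data factor through a sum of independent cyclic subgroups $\langle g_j\rangle\subseteq M$, labelled by the ideals generated by some $d_j\in H^+$.

At a late level $l$, the support of $d_j$ lies in $\dn s$ whenever $d_j\in H(I_s)$, for the finitely many $s$ concerned. Write $g_j=\sum_tg_{jt}$ with $g_{jt}\in M(I_t)$, where $t\in S_l$ runs over that support. As in \eqref{torsplit}, if $g_j$ has finite order we may assume that this order annihilates each $g_{jt}$. Let $Z_t$ have one copy of $\langle g_j\rangle$ for each $g_{jt}$. The old sum then maps to the new one over $M$, its kernel dies, and the further elements are attained. Iteration gives the result for $M$.

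For $J$, choose lifts $\tilde u_s\in J(I_s)$ and run this construction for $T$. In passing from level $k$ to level $l$, the element $\tilde u_s-\sum_tm(t,s)\tilde u_t$ lies in $\sum_{t\in S_l\cap\dn s}T(I_t)$. Adjoin its components as further finite cyclic summands at level $l$, and use them to define the connecting map on $\ZZ^{S_k}$.
\end{proof}

By \eqref{uct}, maps from these sums to even diagrams are determined by their effect on $\pi_0$. Thus $\EE=\varinjlim\K(E_k)$, where $E_k=\bigoplus_{s\in S_k}C(X_s)\otimes\cK$ and $E_k(U)$ is the sum over $s\in U$. Likewise $\EE'=\varinjlim\K(E'_k)$, where $E_k'$ has one summand $C(Y_c)\otimes\cK$, attached to a vertex $v(c)$, for each cyclic summand. When $Y_c=W_n$, the class of the unit is sent to zero by the connecting map.

These diagrams are compact. So, after reindexing, the arrow $\EE\to\EE'$ is a colimit of arrows $\K(E_k)\to\K(E_k')$. Here $k$ runs over an infinite set, and the vertices $v(c)$ of $E'_k$ have level greater than $k$. By Lemma \ref{segal}, each arrow is $\K(\alpha_0)-\K(\alpha_1)$ for $*$-homomorphisms whose $(s,c)$-components vanish unless $v(c)\le s$. Let $B_k$ be the resulting building block. Its components have dimension at most $d$. Passing to fibres, we get
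\begin{equation}\label{formal}
(\XX\to\EE)=\varinjlim_k\big(\K(B_k)\xrightarrow{\ \pi\ }\K(E_k)\big).
\end{equation}
The connecting morphisms act on rank vectors by the matrices $m(t,s)$. They are not yet induced by $*$-homomorphisms.

\subsection{Labels and $*$-homomorphisms}

Let $B=B_k$, and put $v(c)=s$ when the component $c$ is the end $X_s$. A \emph{labelling} $N$ assigns to each vertex $v$ a hereditary set $N(v)\subseteq\dn v$, increasing with $v$. Give $*_s$ the label $\dn s$, give $X_s\setminus *_s$ the label $N(s)$, and give the interior of a cylinder $c$ the label $N(v(c))$. Let $B^N(U)$ be the ideal of elements which vanish on all pieces whose label is not contained in $U$. Define $E^N(U)$ and $E'^N(U)$ in the same way.

Then $\K(B^N)\to\K(E^N)\to\K(E'^N)$ is a fibre sequence of compact diagrams, and each $B/B^N(U)$ is a building block. We omit $N$ for the standard labelling $N(v)=\dn v$. Thus $B(U)\subseteq B^N(U)$.

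For a cylinder $b$ of $B_l$, let $\gamma_b=\bigoplus\{\ev_{*_t}:t\in S_l,\ v(b)\le t\}$. To \emph{pad} $B_l$ is to add a multiple of $\gamma_b$ to the $b$-components of both $\alpha_0$ and $\alpha_1$, for each $b$. Adding constant paths maps the old block to the new one, and induces an equivalence of diagrams over $\K(E_l)$. So padding does not affect \eqref{formal}. Neither does replacing $B_l$ by $B_l\otimes\cK$, which we do tacitly when forming direct sums.

\begin{lem}\label{lift}
Let $l>k$. Let $f:E^N\to E_l$ be a label preserving $*$-homomorphism whose $(s,t)$-component is nonzero whenever $t\le s$. Let $x:\K(B^N)\to\K(B_l)$ satisfy $\K(\pi)x=\K(f\pi)$. Then, after padding $B_l$, there is a label preserving $\varphi:B^N\to B_l$ with $\pi\varphi=f\pi$ and $\K(\varphi)=x$.
\end{lem}

\begin{proof}
Fix a cylinder $b$ of $B_l$, and let $U_b$ be the largest hereditary set not containing $v(b)$. The diagram $Z_{\dn v(b)}$ is the fibre of the map between the right Kan extensions of $Z$ from $V$ and from $U_b$. Hence, with $B^b=B/B^N(U_b)$,
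\begin{equation}\label{stalk}
[\K(B^N),Z_{\dn v(b)}]=[\K(B^b),Z].
\end{equation}

Let $\alpha_0^b,\alpha_1^b$ be the boundary maps of the cylinder $b$. The maps $\alpha_0^bf$, $\alpha_1^bf$ and $\nu=\gamma_bf$ factor through the end algebra of $B^b$. The ends of $B^b$ are indexed by the $s\ge v(b)$. A path from such an $s$ to $v(b)$ passes through $S_l$, so $\nu$ is nonzero on each summand. Since $\K(f\pi)$ factors through $\K(B_l)$, \eqref{stalk} gives $[\alpha_0^bf\pi]=[\alpha_1^bf\pi]$ in $\KK(B^b,C(Y_b))$. The homotopies provided by Lemma \ref{paths}(i) now define, after padding, a label preserving $\varphi$ with $\pi\varphi=f\pi$.

The difference $x-\K(\varphi)$ factors through $\K(SE_l')$. By \eqref{stalk} it comes from classes in the groups $\KK(B^b,SC(Y_b))$. Represent these by loops, using Lemma \ref{paths}(ii). Pad again, but add these loops to $\varphi$ in place of the constant paths.

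The new map takes values in the block diagonal subalgebra of the padded block. That subalgebra is an extension of the previous block by $SE'_l$, split by the constant paths. So $\K(\varphi)$ changes exactly by the classes of the loops, and becomes $x$.
\end{proof}

\subsection{A local property}

An \emph{$\varepsilon$-cut} for a positive element $h$ is a projection $p$ in the hereditary subalgebra generated by $(h-\varepsilon)_+$ such that $\|h-ph\|\le4\varepsilon$. We write $\chi(h>a)$ and $\chi(h\ge a)$ for spectral projections.

\begin{lem}\label{select}
Let $h\in B_l$ be positive, let $Q\in B_l$ be a projection, let $U$ be hereditary, and let $0<\varepsilon<\lambda<2\varepsilon$. Suppose that, modulo $B_l(U)$, the spectrum of $h$ omits $\lambda$ and $Q$ is equivalent to $\chi(h>\lambda)$. Suppose also that
\[
\rk\chi(h(z)\ge2\varepsilon)<\rk Q(z)<\rk\chi(h(z)>\varepsilon)
\]
at all points $z$ of components $c$ with $v(c)\in U$. Then $h$ has an $\varepsilon$-cut.
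\end{lem}

\begin{proof}
Call $x\in B_lQ$ \emph{good at $z$} if $\chi(h(z)>\varepsilon)x(z)$ is injective on the range of $Q(z)$, and $\chi(h(z)\ge2\varepsilon)x(z)$ maps onto the range of $\chi(h(z)\ge2\varepsilon)$. Near any point there are continuous spectral projections $P^+\le\chi(h>\varepsilon)$ and $P^-\ge\chi(h\ge2\varepsilon)$, with equality at that point. So goodness is an open condition in $(z,x)$.

Under the rank hypothesis, $x$ is good wherever $P^+x$ and $P^-x$ have maximal rank. These are non-square complex matrices, so failure of maximal rank has real codimension at least four. The components have dimension at most three. Cover a component $c$ with $v(c)\in U$ by finitely many small simplices. By general position on each simplex, the sections which are good on all of $c$ are dense. By openness and a partition of unity, a good section over the two boundary faces of such a cylinder extends to a good section over the cylinder.

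Start with a partial isometry implementing the equivalence modulo $B_l(U)$, which is good. Extend it first over the remaining ends and then over the remaining cylinders. The boundary values on a cylinder are good, being direct sums of good values. We obtain an $x\in B_lQ$ which is good everywhere.

Put $x_j=(h-\varepsilon)_+^jx$. Then $x_j^*x_j$ is invertible in $QB_lQ$, and $p_j=x_j(x_j^*x_j)^{-1}x_j^*$ is a projection in the required hereditary subalgebra. By compactness, the operators $\chi(h(z)\ge2\varepsilon)x(z)$ have right inverses bounded by a constant $C$. Given a unit vector $\xi$ in the range of $\chi(h(z)\ge3\varepsilon)$, choose $\zeta$ with
\[
\chi(h(z)\ge2\varepsilon)x(z)\zeta=(h(z)-\varepsilon)^{-j}\xi,\qquad\|\zeta\|\le C(2\varepsilon)^{-j}.
\]
Then $\|x_j(z)\zeta-\xi\|\le C\|x\|2^{-j}$. Hence $\|h-p_jh\|\le4\varepsilon$ for large $j$.
\end{proof}

\begin{prop}\label{local}
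Let $\cF$ be a finite set of positive elements of $B=B_k$, and let $\varepsilon>0$. For some $l>k$, after padding $B_l$, there is a label preserving $\varphi:B\to B_l$ which induces the connecting morphism of \eqref{formal}, such that $\varphi(h)$ has an $\varepsilon$-cut for every $h\in\cF$.
\end{prop}

\begin{proof}
\emph{Step 1: constants.} Choose $\lambda\in(\varepsilon,2\varepsilon)$ which is not an eigenvalue of any $h(*_s)$, $h\in\cF$. Call a component \emph{active for $h$} if $\lambda$ is an eigenvalue of $h$ at one of its points. Let $M$ bound all the ranks of $\chi(h(z)>\varepsilon)$. Let $w$ be the total number of Moore spaces in the ends of $B$, and put $L=Mw+2$.

For each component $c$, choose a finite direct sum $\sigma_c:B\to\cK$ of evaluations at points of $c$, such that $\lambda$ is an eigenvalue of $\sigma_c(h)$ of multiplicity at least $2L$ whenever $c$ is active for $h$. Sliding the points along $c$, and then inside the ends, deforms $\sigma_c$ to $\bigoplus_sr_{cs}\ev_{*_s}$. Here $r_{cs}=0$ unless $v(c)\le s$. Choose $n\ge2w+2$ such that $n\ge6\sum_cr_{cs}$ for all $s$.

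\emph{Step 2: shrinking the labels.} Let $N_j(v)$ be the hereditary set generated by the vertices $t$ of level at most $j$ with $m(t,v)\ge n$. If $f\geq 0$ and $nf\le u_v$, then at a late level $f$ is supported on such vertices. So thinness gives
\[
\varinjlim_j\EE'(N_j(v))\simeq\EE'(\dn v),\qquad\bigcup_jT(I_{N_j(v)})=T(I_v).
\]
The space of maps from the arrow $\K(B^N)\to\K(E^N)$ to the arrow $\XX\to\EE$ is
\[
\Map(\K(E^N),\EE)\times_{\Map(\K(E^N),\EE')}\Map(\K(E'^N),\EE').
\]
Take $N=N_j$ and pass to the colimit over $j$. The two spaces of maps into $\EE'$ become those for the standard labelling. The canonical map $\K(E)\to\EE$ extends to $\K(E^{N_j})$ for large $j$, because it sends the reduced $\K$-theory of $X_s$ into $T(I_s)$. Therefore the canonical map of arrows given by \eqref{formal} extends to the labelling $N=N_j$, for some $j$.

Fix this $j$, and let $\theta:\K(B^N)\to\XX$ be the extension. Put $N_c=N(v(c))$ and $d_c=\sum_{t\in N_c\cap S_j}u_t$. Then $nd_c\le u_{v(c)}$ coordinatewise at level $j$. Applying Lemma \ref{order}(c) to $2d_c$, we find $y_c\in I_{N_c}$ with
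\[
d_c\le\bar y_c\le3d_c.
\]
The map $\sigma_c$, and its deformation, vanish on $B^N(U)$ unless $N_c\subseteq U$. So we can form the composites $y_c\sigma_c:\K(B^N)\to\KU_{N_c}\to\XX$. Put
\[
\theta^0=\theta-\sum_cy_c\sigma_c,\qquad u_s^0=u_s-\sum_cr_{cs}\bar y_c.
\]
Then $\theta^0$ lies over a map $\K(E^N)\to\EE$ which sends the unit class of $C(X_s)$ to a lift of $u_s^0$.

\emph{Step 3: the class of the cut.} Fix $h\in\cF$. Let $U$ be the union of the $N_c$, and $y$ the sum of the $y_c$, over the components active for $h$. Only base points and inactive components survive in $B/B^N(U)$. So the spectrum of $h$ in this quotient omits $\lambda$, and $P=\chi(h>\lambda)$ is a projection there.

Since $G_1(I_U)\to G_1$ is injective, $\pi_0(\XX(V)/\XX(U))=G_0/I_U$. Lift $\theta^0[P]$ to $\eta\in G_0$. With $n_s=\rk\chi(h(*_s)>\lambda)$, we have $\bar\eta\equiv\sum_sn_su_s^0$ modulo $H(I_U)$. Since $\bar y$ is an order unit of $H(I_U)$, Lemma \ref{order}(c) lets us choose the lift so that
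\begin{equation}\label{eta}
\Big|\bar\eta-\sum_sn_su_s^0\Big|\le\bar y.
\end{equation}

\emph{Step 4: the map.} By compactness, for large $l\geq j$ the map $\theta$ lifts to some $x:\K(B^N)\to\K(B_l)$ lying over a map $\K(E^N)\to\K(E_l)$, and both extend the connecting morphisms. The $y_c$ lift to $\K_0(B_l(N_c))$, and the classes $\eta$, one for each $h$, lift to $\K_0(B_l)$. Put $x^0=x-\sum y_c\sigma_c$. Increasing $l$, we may assume that $\eta$ maps to $x^0[P]$ in $\K_0(B_l/B_l(U))$, and that all the inequalities above hold for the rank vectors. By Lemma \ref{projections}, $y_c$ is the class of a projection $q_c\in B_l(N_c)$. It is nonzero on $X_t$ exactly when $t\in N_c$.

The morphism $x^0$ lies over some $f^0:\K(E^N)\to\K(E_l)$, whose $(s,t)$-component has rank
\[
m^0(t,s)=m(t,s)-\sum_cr_{cs}\rk_t(q_c)\ \ge\ m(t,s)-\frac3n\sum_cr_{cs}\,m(t,v(c))\ \ge\ \tfrac12m(t,s).
\]
This is positive for $t\le s$, and at least $w+1$ for $t\in N(s)$. Because of the labels, the component is zero unless $t\le s$, and it is zero on reduced $\K$-theory unless $t\in N(s)$.

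For a Moore space $W$, every homomorphism $H^2(W)\to H^2(X_t)$ is induced by a pointed map $X_t\to W$. For $t\in N(s)$, take one such map for each Moore space in $X_s$. For each $t\le s$, make up the class of the unit with $\ev_{*_s}$ tensored with a bundle of positive rank. This realizes $f^0$ by a label preserving $*$-homomorphism. At each point of $X_t$ it is a sum of evaluations, of which at most $w$ are not at base points.

By Lemma \ref{lift} we obtain $\varphi^0:B^N\to B_l$ over it, with $\K(\varphi^0)=x^0$. Define
\[
\varphi=\varphi^0\oplus\bigoplus_c\sigma_c\otimes q_c.
\]
This map preserves the labels and induces $x$.

\emph{Step 5: the cut.} Fix $h$, with its $U$, $y$ and $\eta$. Let $q$ be the direct sum of the active $q_c$, and put
\[
\Delta(z)=\rk\chi\big(\varphi^0(h)(z)>\lambda\big)-\rk_z\eta.
\]
On the ends $X_t$ with $t\notin U$ we have $\Delta=0$. For $t\in U$, \eqref{eta} gives
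\[
|\Delta(z)|\le Mw+\rk q(z)\le(L-1)\rk q(z),\qquad\rk q(z)\ge1.
\]

On a cylinder $b$ with $v(b)\in U$, the function $|\Delta|$ is bounded by some $C$. Since $U$ is generated at levels at most $l$, the vertex $v(b)$ lies below a vertex of $U\cap S_l$. Hence $\gamma_b(q)$ has rank $a\ge1$. Pad $r$ more times. Then on this cylinder $|\Delta|\le C+r(L-1)a$, while $\rk q\ge ra$. Taking $r$ large enough for all $h$ and $b$, we get
\begin{equation}\label{gap}
|\Delta(z)|<L\rk q(z)\quad\text{on every component whose vertex lies in }U.
\end{equation}

Now $\varphi(h)=h'\oplus h''$, where $h'=\varphi^0(h)\oplus\lambda q^{\oplus2L}$, and $h''$ is a direct sum of positive compact operators tensored with the $q_c$. The spectral projection $\chi(h''>\lambda)$ lies in $B_l$ and is an $\varepsilon$-cut for $h''$.

By \eqref{gap} and Lemma \ref{projections}, $\eta+Ly$ is the class of a projection $Q$, and modulo $B_l(U)$ it is equivalent to $\chi(h'>\lambda)$. On the components with vertex in $U$, \eqref{gap} says that
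\[
\rk\chi(h'(z)>\lambda)<\rk Q(z)<\rk\chi(h'(z)>\lambda)+2L\rk q(z)\le\rk\chi(h'(z)>\varepsilon).
\]
Lemma \ref{select} gives an $\varepsilon$-cut for $h'$. The sum of the two cuts is an $\varepsilon$-cut for $\varphi(h)$.
\end{proof}

\subsection{The inductive limit}

\begin{thm}\label{realize}
Let $G_*$ be a countable graded Riesz group such that $G_0$ is almost unperforated and of type $d\in\{1,2,3\}$. Let $\XX$ be a diagram of $\KU$-modules on $\cL$ with $\pi_*\XX=G_*$. Then there is an inductive limit $A$ of cell complexes of dimension at most $d$, of real rank zero and stable rank one, with an order isomorphism $\K_*(A)\cong G_*$ induced by an equivalence of diagrams $\K(A(I))\simeq\XX(I)$.
\end{thm}

\begin{proof}
Apply Proposition \ref{local} repeatedly, and let $A$ be the limit of the resulting sequence of blocks. Choose the finite sets to be increasing, with union dense in $A_+$, and let $\varepsilon$ take each value $1/m$ infinitely often. The ideals $A(U)=\varinjlim B_k(U)$ satisfy $\K(A(U))\simeq\XX(I_U)$ as diagrams, by \eqref{formal}.

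Let $a\in A_+$ and $\varepsilon=1/m$. Let $g$ be a continuous function which vanishes at $0$ and equals $1$ on $[\varepsilon,\infty)$. There are elements $h$ arbitrarily close to $a$ which have an $\varepsilon$-cut $p$, and $p=g(h)pg(h)$ is then close to $g(a)pg(a)$. So $\overline{aAa}$ contains a projection $p'$ with $\|a-p'a\|\le5\varepsilon$. By \cite[Theorem 2.6]{BP}, $A$ has real rank zero.

Let $p\in B_k\otimes\cK$ be a projection, and let $U$ be generated by the ends on which it is nonzero. Then $p\in B_k(U)\otimes\cK$, so its class $y$ lies in $I_U$. Also $\bar y=\sum_s\rk_s(p)u_s$ is an order unit of $H(I_U)$. Thus $y\ge0$ by Lemma \ref{order}(b).

Conversely, let $y\in G_0^+$. Represent $\bar y$ by a nonnegative vector at some level, and let $U$ be generated by its support. Then $y\in I_U$. For large $l$, it comes from a class in $\K_0(B_l(U))$ of positive rank on every end with vertex in $U$. By Lemma \ref{projections}, it is the class of a projection. The same lemma now identifies the Murray--von Neumann semigroup of $A$ with $G_0^+$. Real rank zero and cancellation imply stable rank one \cite[Section 6.5]{Bl}.

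The ideal of $A$ corresponding to $I$ is $A(\{s:I_s\subseteq I\})$. This gives the equivalence of diagrams on $\cL$, and hence the order on $\K_*(A)$. Finally, choose projections $p_k\in B_k\otimes\cK$ which increase along the system and whose classes are cofinal in $G_0$. Replace $A$ by the full hereditary subalgebra $\varinjlim p_k(B_k\otimes\cK)p_k$ of $A\otimes\cK$.
\end{proof}

If $G_0$ has an order unit $u$, then passing to a corner makes $A$ unital with $[1]=u$.

\section{The range results}

\begin{lem}\label{algebraic}
Every integral coefficient system with $G_0$ almost unperforated consists of the homotopy groups, with coefficients, of a diagram on $\cL$.
\end{lem}

\begin{proof}
In \eqref{pres}, replace $F_i$ by a free module mapping onto it, and $C_i$ by the pullback. By the five lemma this does not change the system. Lemmas \ref{split} and \ref{cover} show that $G_{i+1}$ has projective dimension at most two. So $R_i=\partial(C_i)$ has a free resolution $0\to P_i'\to P_i\to R_i\to0$. The extension $C_i$ of $R_i$ by $G_i$ is classified by a map $c_i:P_i'\to G_i$, which we lift to $\tilde c_i:P'_i\to F_{i+1}$.

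Realize the modules with index $i$ by diagrams $\mathbb P_i'$, $\mathbb P_i$, $\mathbb R_i$, $\FF_i$ with homotopy in degree $i$, where $\mathbb R_i$ is the cofibre of $\mathbb P_i'\to\mathbb P_i$. Let $a_i:\mathbb R_i\to\FF_i$ realize the inclusion. Let $b_i:\mathbb R_i\to\Sigma\mathbb P_i'\to\FF_{i+1}$ be given by $\tilde c_i$. Let $\XX$ be the fibre of
\[
\begin{pmatrix}a_0&b_1\\ b_0&a_1\end{pmatrix}:\mathbb R_0\oplus\mathbb R_1\longrightarrow\FF_0\oplus\FF_1.
\]
Since the $b_i$ vanish on homotopy groups, $\pi_*\XX=G_*$.

The cofibre of $\Sigma^{-1}\FF_i\to\XX$ is the fibre of the map $\mathbb R_i\to\operatorname{cofib}(a_{i+1})$ induced by $b_i$. Its homotopy is the extension of $R_i$ by $G_i$ classified by $\pm c_i$. After adjusting the signs of the $c_i$, the computation in Proposition \ref{necessary} identifies the groups with coefficients.
\end{proof}

\begin{thm}\label{mainZ}
Let $\underline G$ be a coefficient system. The following are equivalent:
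\begin{enumerate}[(i)]
\item $\underline G$ is integral, and $G_0$ is almost unperforated and weakly divisible;
\item $\underline G\cong\underline\K_{\cL}(A)$ for a separable $\cZ$-stable $C^*$-algebra $A$ of real rank zero and stable rank one;
\item the same holds with $A$ an inductive limit of cell complexes of dimension at most three.
\end{enumerate}
Every countable graded Riesz group whose even part is almost unperforated and weakly divisible underlies such a system.
\end{thm}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition \ref{necessary}. Given (i), Lemma \ref{algebraic} and Theorem \ref{realize} provide $A$, and only $\cZ$-stability remains to be checked. The decomposition rank of $A$ is at most three \cite{Wi}. It has no elementary subquotients, since $G_0$ is weakly divisible. A separable algebra of real rank zero with these two properties is $\cZ$-stable \cite{RT}.

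For the last statement, take resolutions $0\to R_i\to F_i\to G_{i+1}\to0$ and put $C_i=G_i\oplus R_i$.
\end{proof}

Condition (ii) assumes neither nuclearity nor the UCT. When $G_0$ is unperforated, we need neither divisibility nor integrality as a hypothesis.

\begin{thm}\label{mainone}
Let $\Gamma$ be $\ZZ/n$ or $\QQ/\ZZ$, and let $\overline G$ be a $\Gamma$-complex. The following are equivalent:
\begin{enumerate}[(i)]
\item $G_0$ is unperforated;
\item $\overline G\cong\overline\K_\Gamma(A)$ for a real rank zero inductive limit $A$ of one-dimensional noncommutative CW complexes.
\end{enumerate}
\end{thm}

\begin{proof}
A one-dimensional complex has stable rank one, and its $\K_0$-group is a subgroup of some $\ZZ^m$ with the induced order (see \cite[Section 2]{AEGL}). So (ii) implies (i).

Assume (i), and take a resolution $0\to R\to F\to G_1\to0$ as in Lemma \ref{cover}. Put $W=G_0\otimes\Gamma$ and $M=\Tor(G_1,\Gamma)\subseteq R\otimes\Gamma$. By purity of $F$, we have $M(I)=M\cap(R(I)\otimes\Gamma)$. The group $W$ is an $\cI$-group whose values are divisible if $\Gamma=\QQ/\ZZ$. If $\Gamma=\ZZ/n$, they are direct limits of free $\ZZ/n$-modules, hence injective.

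Write $R=\varinjlim R_k$ with $R_k$ finitely generated and free. Choose increasing finite sublattices $L_k$, containing the labels of $R_k$, whose union contains $\cL$. Lemma \ref{inject} gives retractions $G_\Gamma\to W$ which respect $L_k$, and hence sections $s_k:M\to G_\Gamma$ of $\beta$ which respect $L_k$. By the same lemma, $s_k-s_{k+1}:M\to W$ extends to a map $c_k:R\otimes\Gamma\to W$ which respects $L_k$.

Let $\Gamma_k$ be the cyclic subgroup of $\Gamma$ annihilated by $k!$. On $R_k\otimes\Gamma_k$, the map $c_k$ takes values in $G_0\otimes\Gamma_k$. As $R_k$ is free, this restriction is $b_k\otimes\mathrm{id}$ for a morphism $b_k:R_k\to G_0$. Put $C=\varinjlim(G_0\oplus R_k)$, with connecting maps $(y,r)\mapsto(y+b_k(r),r)$. Then $0\to G_0\to C\to F\to G_1\to0$ is exact, and
\[
C\otimes\Gamma=\varinjlim\big(W\oplus(R_k\otimes\Gamma_k)\big),\qquad(w,r)\mapsto(w+c_k(r),r).
\]
On pairs for which $r$ maps into $M$, the formulas $(w,r)\mapsto w+s_k(r)$ are compatible with the connecting maps. They define a map $\ker(C\otimes\Gamma\to F\otimes\Gamma)\to G_\Gamma$ which is the identity on $W$ and on $M$. It respects each $I\in\cL$, because $I\in L_k$ for large $k$. By the five lemma it is an isomorphism of $\Gamma$-complexes.

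Choose the second sequence in \eqref{pres} arbitrarily, and apply Lemma \ref{algebraic} and Theorem \ref{realize} with $d=1$.
\end{proof}

If $G_*$ is also weakly unperforated, then \cite{ET} shows that the complex is realized by an AD algebra. Otherwise no AD algebra realizes it.

\section{Three examples}

\begin{exa}
\emph{There is a $\ZZ/2$-complex, with $G_0$ almost unperforated and weakly divisible, which comes from no $C^*$-algebra of real rank zero and stable rank one.} So a condition such as integrality is needed in Theorem \ref{mainZ}.

Suppose first that $\cI$ is finite. Map a free group $F_p$ onto $G_1(p)$ for each join-irreducible $p$, and let $F=\bigoplus_p(F_p)_p$. The kernel $R$ of $F\to G_1$ is an $\cI$-group, and $R(p)/R(p_-)\subseteq F_p$ is free. So $R$ is a free module, by \eqref{peel}. Using this $F$ in Proposition \ref{necessary}, we see that in the complex of a $C^*$-algebra, $\beta$ has a section which respects all ideals.

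Now order $P=\{0,\dots,5\}$ by $0<i<5$ for $1\le i\le4$. Call $x\in\QQ^P$ positive if it is positive at the maximal points of its support. This is a dimension group, the lexicographic product of $\QQ$, $\QQ^4$ and $\QQ$. Its order ideals are the $\QQ^U$ with $U\subseteq P$ hereditary. Put
\[
M=\ZZ^4+\ZZ\cdot\tfrac12(1,1,1,1),\qquad G_1=\langle g_0,\dots,g_4:2g_i=g_0\text{ for }1\le i\le4\rangle.
\]
Let $G_1(U)$ be generated by the $g_i$ with $i\in U$. Let $M(P)=M$, and for $U\ne P$ let $M(U)$ be generated by the basis vectors $e_i\in\ZZ^4$ with $i\in U$. Put $G_0=\QQ^P\oplus M$. Let $(x,m,g)\ge0$ if $x$ is an order unit of some $\QQ^U$ with $m\in M(U)$ and $g\in G_1(U)$. Then $G_*$ is almost unperforated and weakly divisible, and it is a Riesz group by Lemma \ref{riesz} with $H_0=\QQ^P$.

The group $Z=\Tor(G_1,\ZZ/2)$ is the space of vectors of even weight in $(\ZZ/2)^4$, and $Z(U)$ consists of those supported in $U$. Let $W(U)$ be the image of $M(U)$ in $M/2M=G_0/2G_0$. Put $G_{\ZZ/2}=M/2M\oplus Z$ and $G_{\ZZ/2}(U)=W(U)\oplus Z(U)$, with one exception:
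\[
G_{\ZZ/2}(\{0,1,2\})=W(\{0,1,2\})+\langle(e_3,\,e_1+e_2)\rangle.
\]
This family is increasing, because $e_1+e_2+e_3+e_4=0$ in $M/2M$. So we have a $\ZZ/2$-complex.

A section respecting all ideals would have the form $v\mapsto(\tau v,v)$, with $\tau$ taking values in $W(P\setminus\{5\})=(\ZZ/2)^4/\langle(1,1,1,1)\rangle$. This space is dual to $Z$. For $v$ of weight two, let $v'$ be the complementary vector. Then $\langle\tau v,v'\rangle$ is $1$ for $v=e_1+e_2$, and $0$ for the other five. But $\sum_vv\otimes v'=0$, because each off-diagonal entry is counted twice. This is a contradiction.
\end{exa}

For a subgroup $Z\subseteq\QQ$ containing $1$, let $G(Z)=\QQ\oplus\frac12Z$, with positive cone
\[
\{(b,a):b>0\}\cup\{(0,a):a\in Z,\ a\ge0\}.
\]
It is almost unperforated. It has interpolation, since $\QQ$ is densely ordered and each coset of $0\oplus Z$ is totally ordered. The positive element $e=(0,1)$ lies in $2G(Z)$.

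\begin{exa}
\emph{Dimension three is needed in Theorem \ref{mainZ}.} The group $G(\ZZ[\frac13])$ is weakly divisible, so it is realized in dimension three. Suppose it were $\K_0(A)$, where $A$ is a limit of cell complexes of dimension at most two.

At some finite stage, $e$ is represented by a projection $p$ whose class is divisible by two. So $p$ has even rank on every cell. Complex Grassmannians are connected and simply connected, so we can construct, cell by cell, a subprojection $q\le p$ of half the rank. Any tracial state on the corner $p(A\otimes\cK)p$ takes the value $\frac12$ at $q$. But $[q]\in I(e)=\ZZ[\frac13]e$, a contradiction.
\end{exa}

\begin{exa}
\emph{The hypothesis on the type cannot be removed from Theorem \ref{realize}.} Suppose that $G(\ZZ)=\K_0(A)$ for a stable ASH algebra $A$ of real rank zero and stable rank one. A projection $p$ of class $e$ is minimal, so $pAp=\mathbb Cp$. We may take $p$ in a subhomogeneous subalgebra $B$ with $[p]\in2\K_0(B)$. An irreducible representation of $B$ which does not annihilate $p$ is finite dimensional, and sends $p$ to a projection of rank one. But that rank must be even.
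\end{exa}

\end{document}
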